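\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\G}{\mathcal{G}}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\newtheorem{defn}{Definition}[section]
\newtheorem{conj}[defn]{Conjecture}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{thm}[defn]{Theorem}
\theoremstyle{definition}
\newtheorem{exm}[defn]{Example}

\title{Partially linear resolutions and squares of linear forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Eisenbud, Huneke and Ulrich conjectured that an Artinian ideal generated in degree $d$, whose resolution begins with linear maps, contains all forms of degree $d$ modulo the square of a general linear ideal of suitable height. We determine the degrees in which this is true over $\C$: it holds for $d\le 2$ and fails for every $d\ge 3$.
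\end{abstract}
\maketitle

\section{Introduction}

Let $S=\C[x_1,\ldots,x_n]$, let $\mm=\langle x_1,\ldots,x_n\rangle$, and let $I$ be an $\mm$-primary ideal generated by forms of degree $d$. Put $A=S/I$. In \cite{EHU}, Eisenbud, Huneke and Ulrich relate linear syzygies of $I$ to the restrictions of $I$ to linear subspaces.

\begin{defn}
The ideal $I$ has property $N_q$ if $\Tor_i^S(A,\C)$ is concentrated in degree $d+i-1$ for $1\le i\le q$. If $I$ has property $N_{n-1}$, its resolution is called almost linear.
\end{defn}

Thus $N_1$ is no condition, $N_2$ says that $I$ is linearly presented, and $N_q$ says that the resolution of $I$ is linear for $q-1$ steps. For a subspace $L\subseteq S_1$, write $\langle L\rangle$ for the ideal it generates. It is proved in \cite{EHU} that $N_q$ implies $\mm^d\subseteq I+\langle L\rangle$ for every $L$ of dimension $n-q$. The authors propose that more is true for general $L$.

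\begin{conj}[{\cite[Conjecture 5.4]{EHU}}]\label{conj}
If $I$ has property $N_q$ with $1\le q\le n-1$, then
\[
\mm^d\subseteq I+\langle L\rangle^2
\]
for a general subspace $L\subseteq S_1$ of dimension $n-q$.
\end{conj}

For $q=1$ this says that the finite morphism given by $I_d$ is generically unramified, which is true in characteristic zero. For $q=n-1$ it is a Lefschetz property: multiplication by the square of a general linear form should map $A_{d-2}$ onto $A_d$. Altafi and Nemati \cite{AN} prove this case for monomial ideals. The conjecture also predicts a lower bound on the number of generators of $I$. Yang \cite{Y1} studies such bounds and obtains the predicted one for $d=2$ by a dimension count. Conjecture~\ref{conj} is distinct from the conjecture in \cite{EHU} on powers of $I$, which is proved in \cite{Y2}.

We settle Conjecture~\ref{conj} as follows.

\vskip .05in
\noindent{\bf Theorem.} {\em Conjecture~\ref{conj} holds for $d\le 2$, for all $n$ and $q$. It fails for every $d\ge 3$: for each even $n\ge 16$ there is an $\mm$-primary ideal $I$, generated in degree $d$ and with almost linear resolution, such that $\mm^d\not\subseteq I+\langle\ell^2\rangle$ for every linear form $\ell$. For $d=3$ there is such an $I$ with $S/I$ Gorenstein for each even $n\ge 12$.}
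\vskip .05in

The positive part uses a theorem of Graham \cite{G} on symmetric degeneracy loci. The counterexamples are built from a quartic that occurs in the classification of Sato and Kimura \cite{SK}, as the relative invariant of a non-regular prehomogeneous vector space for $Sp_{2m}\times SO_3\times GL_1$. The vanishing of its Hessian is known from that classification. We show that its second partial derivatives are nevertheless linearly independent, and then pass to higher degrees without letting the number of variables grow.

\section{Proof of the theorem}

We use inverse systems; see \cite{IK}. Let $V=S_1$, and let $R$ be the ring of polynomial functions on $V$. The ring $S$ acts on $R$ by differentiation, and we write $\theta\circ P$ for this action. For $\ell\in V$ and $P\in R_2$ we have $\ell^2\circ P=2P(\ell)$. The dual of $A_j$ is
\[
I_j^\perp=\{P\in R_j : I_j\circ P=0\}.
\]
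Hence, for $L\subseteq V$ and $1\le j\le d$,
\begin{equation}\label{dual}
\mm^d\subseteq I+\langle L\rangle^j
\quad\Longleftrightarrow\quad
\mbox{no nonzero } P\in I_d^\perp \mbox{ satisfies } \langle L\rangle^j\circ P=0.
\end{equation}

For $d=1$ we have $I=\mm$ and there is nothing to prove. For $d=2$ we need two results from the literature. The second extends a theorem of Ilic and Landsberg \cite{IL}.

\begin{lem}[{\cite[Corollary 5.2]{EHU}}]\label{restrict}
If $I$ has property $N_q$, then $\mm^d\subseteq I+\langle L\rangle$ for every subspace $L\subseteq V$ of dimension $n-q$.
\end{lem}

\begin{lem}[\cite{G}]\label{graham}
Let $E$ be a vector bundle of rank $n$ on a complex projective variety $X$, carrying a quadratic form with values in a line bundle $M$. If $\Sym^2E^*\otimes M$ is ample and the form has constant rank $r>0$, then $\dim X\le n-r$.
\end{lem}

\begin{prop}\label{quadrics}
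Conjecture~\ref{conj} holds for $d=2$.
\end{prop}

\begin{proof}
Put $c=n-q$ and $W=I_2^\perp$. By Lemma~\ref{restrict} and \eqref{dual}, every nonzero quadric in $W$ has rank greater than $q$. By \eqref{dual}, we must show that a general $L\in\Gr(c,V)$ is isotropic for no nonzero quadric in $W$.

Let $X_r\subseteq\PP(W)$ be the closed set of quadrics of rank at most $r$, so that $X_q$ is empty. Set $\dim\emptyset=-1$. A general linear section of $X_r$ of codimension $\dim X_{r-1}+1$ misses $X_{r-1}$, so all its points have rank exactly $r$. Apply Lemma~\ref{graham} to its components, with $E$ trivial and $M=\mathcal{O}(1)$. This gives $\dim X_r\le\dim X_{r-1}+n-r+1$. By induction,
\begin{equation}\label{dimX}
\dim X_r<\sum_{i=0}^{r-q-1}(c-i)\qquad (q<r\le n).
\end{equation}

Now fix a quadric of rank $r>q$, with radical $K$. Consider the isotropic $L\in\Gr(c,V)$ whose image in $V/K$ has a given dimension $a$. If there are any, then $2a\le r$ and $a\le c$. Also $c-a\le n-r$, that is, $a\ge r-q$. Such an $L$ is determined by the subspace $L\cap K$ of $K$, an isotropic $a$-plane in $V/K$, and a lift of this $a$-plane to $V/(L\cap K)$. These choices depend on
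\[
(c-a)(n-r-c+a)+\Big(a(r-a)-\binom{a+1}{2}\Big)+a(n-r-c+a)
\]
parameters. Subtracting from $c(n-c)$, we find that these $L$ form a set of codimension
\[
(c-a)(r-a)+\binom{a+1}{2}\ \ge\ (c-a)a+\binom{a+1}{2}\ =\ \sum_{i=0}^{a-1}(c-i)\ \ge\ \sum_{i=0}^{r-q-1}(c-i)
\]
in $\Gr(c,V)$. By \eqref{dimX}, the pairs $([P],L)\in\PP(W)\times\Gr(c,V)$ with $P$ of rank $r$ and $P|_L=0$ form a set of dimension less than $\dim\Gr(c,V)$. This holds for every $r$, so a general $L$ occurs in no such pair.
\end{proof}

From now on $d\ge 3$. The next lemma is our source of almost linear resolutions.

\begin{lem}\label{criterion}
Let $n\ge2$, and let $\G\subseteq R_{d+1}$ be a subspace such that the differentiation map $S_2\otimes\G\to R_{d-1}$ is injective. Then $I=\Ann(\G)\cap\mm^d$ is $\mm$-primary, is generated in degree $d$, and has almost linear resolution. Moreover, differentiation gives an isomorphism $S_1\otimes\G\cong I_d^\perp$.
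\end{lem}

\begin{proof}
Write $M_j=I_j^\perp$. Then $M_j=0$ for $j>d+1$, and
\[
M_{d+1}=\G,\qquad M_d=S_1\circ\G,\qquad M_{d-1}=R_{d-1}.
\]
The map $S_1\otimes\G\to M_d$ is injective, because a nonzero element of its kernel, multiplied by a linear form, would give a nonzero element of the kernel on $S_2\otimes\G$.

Compute $\Tor_i^S(A,\C)_{i+j}$ with the Koszul complex and dualize, using $(\wedge^iV)^*\cong\wedge^{n-i}V$. The result is the homology of
\[
\wedge^{n-i+1}V\otimes M_{j+1}\longrightarrow\wedge^{n-i}V\otimes M_j\longrightarrow\wedge^{n-i-1}V\otimes M_{j-1}.
\]
For $j=d$ and $j=d+1$ this is a strand of the Koszul complex of the free module $S\otimes\G$, except that for $j=d$ the last term is enlarged by the inclusion $S_2\otimes\G\hookrightarrow R_{d-1}$. It is therefore exact when $n-i\ge1$. So $\Tor_i^S(A,\C)_{i+j}=0$ for $i\le n-1$ and $j\ge d$. Since $I\subseteq\mm^d$, this group also vanishes for $i\ge1$ and $j<d-1$. Only $j=d-1$ remains, as required.
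\end{proof}

Let $(U,\omega)$ be a symplectic vector space of dimension $2m\ge4$, and put $V_1=U\otimes\C^3$. We write a point of $V_1$ as $(a_1,a_2,a_3)\in U^3$. On $\C^3$ we use the standard basis $e_1,e_2,e_3$ and the usual bilinear dot and cross products. Define functions on $V_1$ by
\[
p=\big(\omega(a_2,a_3),\ \omega(a_3,a_1),\ \omega(a_1,a_2)\big),\qquad F=\tfrac12\,p\cdot p,
\]
and, for $u\in U$,
\[
w_u=\big(\omega(u,a_1),\ \omega(u,a_2),\ \omega(u,a_3)\big).
\]
Differentiating in the direction $u\otimes e$ gives
\begin{equation}\label{deriv}
(u\otimes e)\circ p=e\times w_u,\qquad (u\otimes e)\circ w_{u'}=\omega(u',u)\,e .
\end{equation}

\begin{lem}\label{quartic}
The map $\theta\mapsto\theta\circ F$ is injective on $\Sym^2V_1$, and hence also on $V_1$.
\end{lem}

\begin{proof}
Identify $V_1$ with the space of linear functions on $V_1$ by $u\otimes e\mapsto e\cdot w_u$. The map in question then becomes an endomorphism of
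\[
\Sym^2V_1=(\Sym^2U\otimes\Sym^2\C^3)\oplus(\wedge^2U\otimes\wedge^2\C^3).
\]
By \eqref{deriv}, $(u\otimes e)\circ F=p\cdot(e\times w_u)$. Differentiating again,
\begin{equation}\label{second}
(u\otimes e)(u'\otimes e')\circ F=(e\cdot e')(w_u\cdot w_{u'})-(e\cdot w_{u'})(e'\cdot w_u)+\omega(u,u')\,p\cdot(e\times e').
\end{equation}

The first summand is spanned by the products with $u=u'$. View $\Sym^2\C^3$ as the space of symmetric matrices $T$. By \eqref{second}, our map preserves the first summand and acts on it by $T\mapsto(\tr T)\,\mathrm{Id}-T$ in the second factor. The eigenvalues are $-1$ and $2$.

The second summand is spanned by the elements
\[
(u\wedge u')\otimes(e\wedge e')=(u\otimes e)(u'\otimes e')-(u'\otimes e)(u\otimes e').
\]
By \eqref{second}, such an element is sent to itself plus $2\omega(u,u')\,p\cdot(e\times e')$. Choose a symplectic basis of $U$ with $\omega(u_j,u_j')=1$, and put $\Omega=\sum_j u_j\wedge u_j'$. For $a,a'\in U$ we have
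\[
\omega(a,a')=\sum_j\big(\omega(u_j,a)\,\omega(u_j',a')-\omega(u_j',a)\,\omega(u_j,a')\big),
\]
so $p\cdot(e\times e')$ is identified with $\Omega\otimes(e\wedge e')$. Our map therefore preserves the second summand and acts on it by $\eta\mapsto\eta+2\omega(\eta)\Omega$ in the first factor. The eigenvalues are $1$ and $2m+1$.
\end{proof}

Let $B_t$ be the space of forms of degree $t$ in two variables $y,z$, and let $\{f,g\}=f_yg_z-f_zg_y$.

\begin{lem}\label{poisson}
Let $t\ge1$, and let $\phi:B_2\to B_t$ be a linear map such that $\{\alpha,\phi(\beta)\}=\{\beta,\phi(\alpha)\}$ for all $\alpha,\beta\in B_2$. Then $\phi=0$.
\end{lem}

\begin{proof}
The bracket makes $B_2$ a Lie algebra isomorphic to $\mathfrak{sl}_2$, and $B_j$ its irreducible representation of dimension $j+1$. Choose a basis $\alpha_1,\alpha_2,\alpha_3$ of $B_2$ with $\{\alpha_1,\alpha_2\}=\alpha_3$, and cyclically. The Casimir element $\sum\alpha_i^2$ acts on $B_j$ by $-j(j+2)/4$.

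Consider the operator $\Gamma=\sum\alpha_i\otimes\alpha_i$ on $B_2\otimes B_t$. On the Clebsch--Gordan summand $B_j$, the operator $2\Gamma$ is the scalar $-\big(j(j+2)-8-t(t+2)\big)/4$. For $j=t+2,\ t,\ t-2$ this equals $-t,\ 2,\ t+2$, so $\Gamma$ is invertible. On the other hand,
\[
\Gamma\Big(\sum_j\alpha_j\otimes\phi(\alpha_j)\Big)=\sum_{i,j}\{\alpha_i,\alpha_j\}\otimes\{\alpha_i,\phi(\alpha_j)\}=0,
\]
because the first factor is skew in $i,j$ and the second is symmetric. Hence $\phi=0$.
\end{proof}

\begin{thm}\label{main}
Let $d\ge3$ and $n=6m+2s$, where $m\ge2$, and where $s\ge2$ if $d\ge4$ and $s\ge0$ if $d=3$. There is an $\mm$-primary ideal $I$, generated in degree $d$ and with almost linear resolution, such that $\mm^d\not\subseteq I+\langle\ell^2\rangle$ for every $\ell\in S_1$. If $d=3$, then $I$ can be chosen with $S/I$ Gorenstein.
\end{thm}

\begin{proof}
Put $k=d-3$ and $V=V_1\oplus V_2$, where $V_2$ has coordinates $y_1,z_1,\ldots,y_s,z_s$. Regard $B_k$ as the space of forms of degree $k$ in $y_1,z_1$; thus $B_0=\C$, also when $s=0$. Set
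\[
Q=(Q_1,Q_2,Q_3)=\sum_{b=1}^s\,(y_b^2,\ y_bz_b,\ z_b^2),\qquad \Phi=F+p\cdot Q.
\]

We first choose a linear map $f\mapsto D_f$ from $B_k$ to the forms of degree $k+4$ on $V_2$, in such a way that
\[
\delta:\Sym^2V_2\otimes B_k\longrightarrow R_{k+2},\qquad\theta\otimes f\longmapsto\theta\circ D_f
\]
is injective. Let $N=\binom{2s+1}{2}=\dim\Sym^2V_2$. The space of forms of degree $k+2$ on $V_2$ has dimension
\[
N\prod_{i=1}^k\frac{2s+1+i}{2+i}\ \ge\ N\prod_{i=1}^k\frac{i+1}{i}\ =\ N(k+1),
\]
where we use $s\ge2$ if $k\ge1$. Take general linear forms $g_{ij}$ on $V_2$, for $1\le i\le N$ and $0\le j\le k$. Since powers of linear forms span the forms of each degree, the $N(k+1)$ powers $g_{ij}^{k+2}$ are independent, and for each $j$ the squares $g_{ij}^2$ are a basis of the quadrics on $V_2$. Fix a basis $f_0,\ldots,f_k$ of $B_k$ and put $D_{f_j}=\sum_ig_{ij}^{k+4}$. Then
\[
\theta\circ D_{f_j}=\binom{k+4}{2}\sum_i(\theta\circ g_{ij}^2)\,g_{ij}^{k+2},
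\]
which shows that $\delta$ is injective.

For $\lambda\in\C$ and $f\in B_k$, define
\[
G_f=f\,\Phi+\lambda D_f\ \in R_{d+1}.
\]
We claim that for all but finitely many $\lambda$ the map
\[
\mu:S_2\otimes B_k\longrightarrow R_{d-1},\qquad\theta\otimes f\longmapsto\theta\circ G_f
\]
is injective. Call the degree in the coordinates of $V_1$ the $V_1$-degree. All terms of $G_f$ have even $V_1$-degree. So it suffices to prove injectivity separately on $(\Sym^2V_1\oplus\Sym^2V_2)\otimes B_k$ and on $V_1\otimes V_2\otimes B_k$.

\vskip .05in
\noindent{\em The even part.} Let $\tau_1\in\Sym^2V_1\otimes B_k$ and $\tau_2\in\Sym^2V_2\otimes B_k$. Let $\nu$ be the map $\theta\otimes f\mapsto\theta\circ(f\Phi)$. For $\lambda\neq0$,
\[
\mu(\tau_1+\lambda^{-1}\tau_2)=\nu(\tau_1)+\delta(\tau_2)+\lambda^{-1}\nu(\tau_2).
\]
It is therefore enough to show that $(\tau_1,\tau_2)\mapsto\nu(\tau_1)+\delta(\tau_2)$ is injective. Write $\tau_1=\sum_j\theta_j\otimes f_j$. The part of $\nu(\tau_1)+\delta(\tau_2)$ of $V_1$-degree two is $\sum_jf_j\,(\theta_j\circ F)$. If it vanishes, then $\tau_1=0$ by Lemma~\ref{quartic}. The injectivity of $\delta$ then gives $\tau_2=0$.

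\vskip .05in
\noindent{\em The odd part.} By \eqref{deriv},
\begin{equation}\label{firstG}
(u\otimes e)\circ G_f=f\,\det(p+Q,\ e,\ w_u).
\end{equation}
Identify $V_2\otimes B_k$ with the space of vector fields on $V_2$ having coefficients in $B_k$. An element of $V_1\otimes V_2\otimes B_k$ has the form $\sum_{u,i}(u\otimes e_i)\otimes\xi_{u,i}$, where $u$ runs over a basis of $U$ and the $\xi_{u,i}$ are such vector fields. By \eqref{firstG}, its image under $\mu$ is
\[
\sum_{u,i}\Big((\dv\xi_{u,i})\det(p+Q,\ e_i,\ w_u)+\det\big(\xi_{u,i}(Q),\ e_i,\ w_u\big)\Big).
\]
Suppose this is zero. Its part of $V_1$-degree three is $\sum_{u,i}(\dv\xi_{u,i})\big((u\otimes e_i)\circ F\big)$, so $\dv\xi_{u,i}=0$ for all $u,i$ by Lemma~\ref{quartic}. What remains is
\[
\sum_u\Big(\sum_i\xi_{u,i}(Q)\times e_i\Big)\cdot w_u=0.
\]
The entries of the vectors $w_u$ form a system of coordinates on $V_1$. Fixing $u$ and writing $\xi_i=\xi_{u,i}$, we conclude that
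\begin{equation}\label{symm}
\xi_i(Q_j)=\xi_j(Q_i)\qquad(1\le i,j\le3).
\end{equation}

Write $\xi_i=\sum_b\xi_i^{(b)}$, where $\xi_i^{(b)}$ involves only $\partial/\partial y_b$ and $\partial/\partial z_b$. The polynomial $\xi_i^{(1)}(Q_j)$ involves only $y_1,z_1$. For $b\ge2$, the polynomial $\xi_i^{(b)}(Q_j)$ is linear in $y_b,z_b$ with coefficients in $B_k$. So \eqref{symm} holds for each $b$ separately.

For $b=1$, the field $\xi_i^{(1)}$ has divergence zero, so it equals $\{H_i,-\}$ for some $H_i\in B_{k+1}$. Equation \eqref{symm} says that the map sending $y_1^2,\ y_1z_1,\ z_1^2$ to $H_1,H_2,H_3$ satisfies the hypothesis of Lemma~\ref{poisson}. Hence $\xi_i^{(1)}=0$. For $b\ge2$, take the coefficient of any one monomial in $y_1,z_1$. This yields constant vector fields in the $(y_b,z_b)$-plane, which have the form $\{H_i,-\}$ with $H_i$ linear. They vanish by Lemma~\ref{poisson} with $t=1$. Thus every $\xi_{u,i}$ is zero, and the claim is proved.

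\vskip .05in
Fix $\lambda$ so that $\mu$ is injective, and put
\[
\G=\{G_f:f\in B_k\},\qquad I=\Ann(\G)\cap\mm^d.
\]
By Lemma~\ref{criterion}, $I$ is $\mm$-primary, is generated in degree $d$, and has almost linear resolution. If $d=3$, then $\G$ is spanned by one quartic, which is killed by no nonzero form of degree at most two. So $I$ is the annihilator of that quartic, and $S/I$ is Gorenstein.

Finally, let $\ell\in V$ be arbitrary. We make three choices.
\begin{itemize}
\item A vector $u\ne0$ in $U$ with $w_u(\ell)=0$. This imposes three linear conditions on $u$, and $\dim U\ge4$.
\item A vector $e\ne0$ in $\C^3$ with $(p+Q)(\ell)\times e=0$.
\item If $k\ge1$, a linear form $h\neq0$ in $y_1,z_1$ with $h(\ell)=0$. Put $f=h^k$, or $f=1$ if $k=0$.
\end{itemize}
By Lemma~\ref{criterion} and \eqref{firstG},
\[
P=(u\otimes e)\circ G_f=f\,\det(p+Q,\ e,\ w_u)
\]
is a nonzero element of $I_d^\perp$. Differentiation by $\ell$ kills $f$ and the entries of $w_u$, while the entries of $p+Q$ are quadrics. Therefore
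\[
\ell^2\circ P=2f\,\det\big((p+Q)(\ell),\ e,\ w_u\big)=0.
\]
By \eqref{dual}, $\mm^d\not\subseteq I+\langle\ell^2\rangle$.
\end{proof}

Proposition~\ref{quadrics} and the case $m=2$ of Theorem~\ref{main} together prove the theorem of the introduction. The smallest of our counterexamples is explicit.

\begin{exm}\label{twelve}
Take $d=3$, $m=2$ and $s=0$. In twelve variables $a_{ij}$, with $1\le i\le3$ and $1\le j\le4$,
\[
2F=\sum_{1\le i<j\le3}\big(a_{i1}a_{j2}-a_{i2}a_{j1}+a_{i3}a_{j4}-a_{i4}a_{j3}\big)^2 .
\]
The algebra $A=S/\Ann(F)$ has Hilbert function $(1,12,78,12,1)$, the largest possible for a quartic in twelve variables. By Lemma~\ref{restrict}, multiplication by any nonzero linear form has maximal rank in every degree. However, no map $\ell^2:A_1\to A_3$ is bijective. So $A$ has the weak Lefschetz property but not the strong one.
\end{exm}

One might try to repair the conjecture by replacing $\ell^2$ with a product of two general linear forms. This fails as well.

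\begin{exm}\label{lowrank}
Take $d=3$, $s=0$, $n=6m$ and $I=\Ann(F)$. Let $\sigma\in S_2$ have rank $r<n/9$, so that $\sigma\in\Sym^2L$ for a subspace $L\subseteq V$ of dimension $r$. Since $3r<2m$, there is a $u\ne0$ such that $w_u$ vanishes on $L$. Choose $e\neq0$ with $(\sigma\circ p)\times e=0$. Then $P=\det(p,e,w_u)$ is a nonzero element of $I_3^\perp$, and
\[
\sigma\circ P=\det(\sigma\circ p,\ e,\ w_u)=0.
\]
Hence $\mm^3\not\subseteq I+\langle\sigma\rangle$ for every quadric $\sigma$ of rank less than $n/9$.
\end{exm}

\vskip .05in
\noindent{\bf Concluding Remarks.} All the counterexamples above have $q=n-1$ and $n\ge12$. For $d\ge3$ we do not decide whether the containment holds when $2\le q\le n-2$, or for linearly presented ideals in three variables. Nor do the examples contradict the predicted bound on the number of generators.

In Example~\ref{lowrank} a general quadric $\sigma$ does satisfy $\mm^3\subseteq I+\langle\sigma\rangle$. Indeed, by Lemma~\ref{quartic} the quadric $\sigma\circ F$ is then nondegenerate, so $\sigma:A_1\to A_3$ is bijective. This suggests a replacement for the case $q=n-1$ of the conjecture: if $I$ has almost linear resolution and $\sigma$ is a general quadric, must $I+\langle\sigma\rangle$ contain $\mm^d$?

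\end{document}
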